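\documentclass[a4paper,leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thmIntr}{Theorem}
\renewcommand{\thethmIntr}{\Alph{thmIntr}}
\newtheorem{propIntr}[thmIntr]{Proposition}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\chd}{chd}
\DeclareMathOperator{\Coh}{Coh}

\title{Chern degree functions via a symmetry in two variables}
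\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lahoz and Rojas proved that the Chern degree functions of a complex on a polarized surface are polynomial on each side of every rational number, and extend continuously to the real line.
We give a short proof of this theorem, in the same generality and with explicit polynomials.
It rests on a function of two variables which is convex in one of them by construction, and symmetric by the classical Bogomolov inequality.
No Bridgeland stability conditions, walls or limit filtrations are needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

On a polarized abelian variety, the generic cohomology of a complex can be measured after twisting by any rational multiple of the polarization.
This leads to the \emph{cohomological rank functions} of Jiang and Pareschi \cite{JP}, which grew out of work of Barja, Pardini and Stoppino \cite{BPS}.
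Lahoz and Rojas \cite{LR} found a counterpart for a polarized surface $(X,L)$ that need not be abelian.
Their \emph{Chern degree functions}
\[
\chd^k_{E,L}\colon\bQ\to\bQ_{\geq0}\qquad(E\in\Db(X),\ k\in\bZ)
\]
are built from Harder--Narasimhan (HN) filtrations in the tilted hearts $\Coh^\beta(X)$, taken on the boundary $\alpha=0$ of the $(\alpha,\beta)$-plane of stability conditions.

The purpose of this note is to give a short proof of the basic structure theorem for these functions.

\begin{thmIntr}[{\cite[Theorem~A]{LR}}]\label{main}
Let $L$ be a polarization on a smooth projective surface $X$ over an algebraically closed field.
In positive characteristic, exclude the surfaces of general type and the quasi-elliptic surfaces of Kodaira dimension $1$.
Fix $E\in\Db(X)$ and $k\in\bZ$.
\begin{enumerate}[{\rm (1)}]
\item For each $x_0\in\bQ$ there are $\epsilon>0$ and explicit polynomials $P^-,P^+$ such that $\chd^k_{E,L}$ agrees with $P^-$ on $[x_0-\epsilon,x_0]\cap\bQ$ and with $P^+$ on $[x_0,x_0+\epsilon]\cap\bQ$.
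In particular, both polynomials take the value $\chd^k_{E,L}(x_0)$ at $x_0$.
\item $\chd^k_{E,L}$ is the restriction of a continuous function on $\bR$.
\end{enumerate}
\end{thmIntr}

The polynomials are written down in \eqref{eq:explicit}.
For example, if $E\in\Coh^{-x_0}(X)$ and $k=0$, then $P^-(x)=\ch_2^{-x}(S)$, where $S$ is the smallest subobject of $E$ at which $\ch_2^{-x_0}$ attains its maximum.

The difficulty in Theorem~\ref{main} is that the local finiteness of walls is not available at $\alpha=0$.
The proof in \cite[Sections~4 and~5.1]{LR} first shows that HN filtrations stabilize as $\alpha\to0$.
It then uses wall-crossing to make them stabilize as $\beta\to-x_0$, and glues the resulting filtrations by means of core subobjects.
Factors of tilt slope zero need a separate induction on the discriminant, the second side of $x_0$ is reached by duality, and continuity is deduced at the end by integration.

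Here we follow a single number instead of a filtration.
Consider the polar form
\[
\ch_2^{s,t}:=\ch_2-\frac{s+t}{2}\,L\cdot\ch_1+\frac{st}{2}\,L^2\cdot\ch_0
\]
of the quadratic polynomial $\ch_2^s$.
For $E\in\Coh^s(X)$, let $B_E(s,t)$ be the maximum of $\ch_2^{s,t}$ on the subobjects of $E$.
This definition extends to all complexes (Definition~\ref{def:B}), with the following outcome.

\begin{propIntr}\label{key}
The functions $B_E\colon\bQ^2\to\bQ$, for $E\in\Db(X)$, have these properties:
\begin{enumerate}[{\rm (1)}]
\item $\chd^k_{E,L}(-s)=B_{E[k]}(s,s)+B_{E[k-1]}(s,s)$.
\item For fixed $s$, the function $t\mapsto B_E(s,t)$ is the maximum of finitely many affine functions.
Their slopes stay bounded as long as $s$ stays bounded.
\item $B_E(s,t)=B_E(t,s)$.
\end{enumerate}
\end{propIntr}

The symmetry (3) is the main point.
It trades the variable $s$, which changes the heart, for the variable $t$, which does not.
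Continuity follows in one line.
For the local expression at $b\in\bQ$, convexity in both variables makes a certain second-order difference quotient monotone.
Along the points $b\pm\frac1n$ this quotient is bounded below and has bounded denominators, so it is eventually constant.

Besides the definition of the functions, the proof uses only HN filtrations of sheaves and the classical Bogomolov inequality.
It treats all complexes and both sides of $x_0$ together, and no tilt slope is exceptional.
The limit filtrations of \cite[Theorem~B]{LR} are neither used nor recovered.

Theorem~\ref{main} has recently been strengthened to piecewise polynomiality on all of $\bR$, by Polishchuk \cite{Pol} and Lahoz \cite{Lah} for abelian surfaces, and by Huang, Jiang, Lahoz and Yang \cite{HJLY} in general.
The last two papers take Theorem~\ref{main} as an input (see \cite[Theorem~1.4]{Lah} and \cite[Theorem~2.3]{HJLY}).
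The first obtains the local expressions from semihomogeneous bundles, and quotes continuity.
Our argument also gives in a few lines the semiconvexity which is the other input of \cite{HJLY} (Corollary~\ref{semiconvex}).

Several ingredients have precedents.
The description of $\chd^0$ as a maximum is a form of the usual HN polygon; it is stated in \cite[Lemma~2.1]{HJLY}, following \cite{Lah}.
The diagonal values $B_E(s,s)$ are partial alternating sums of Chern degree functions, which are also used in \cite[Section~3]{HJLY}.
The forms $\ch_2^{s,t}$ occur as reduced central charges in the work of Li \cite{Li}, and the symmetry can be viewed as a version, at the two endpoints of a semicircle, of the constancy of stability along numerical walls (compare \cite{Mac}).
Finally, Kedlaya and Tynan \cite[Section~8]{KT} combine convexity with integrality of values in a similar way, to detect piecewise affine functions.

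\subsection*{Plan of the paper}
Section~\ref{sec:prelim} fixes the notation and lists the standard facts that we use.
Proposition~\ref{key} is proved in Section~\ref{sec:two}.
Parts (1) and (2) of Theorem~\ref{main} are deduced, independently of each other, in Sections~\ref{sec:local} and~\ref{sec:cont}.

\section{Preliminaries on tilted hearts}\label{sec:prelim}

Throughout, $(X,L)$ is as in Theorem~\ref{main}, and the parameters $b,s,t,u$ are rational numbers.

\subsection{Slope stability}
On $K_0(X)$ we consider the additive functions
\[
(v_0,v_1,v_2)=(L^2\cdot\ch_0,\ L\cdot\ch_1,\ \ch_2),\qquad
d_s=v_1-sv_0,\qquad
\ch_2^s=v_2-sv_1+\tfrac{s^2}{2}v_0 .
\]
Note that $v_0$, $v_1$ and $2v_2$ take integer values.
The slope of a sheaf is $\mu_L=v_1/v_0$.
Every coherent sheaf has an HN filtration for $\mu_L$, in which the torsion subsheaf counts as a factor of slope $+\infty$.
By the \emph{slopes} of a sheaf we mean those of its HN factors.

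The \emph{Bogomolov inequality}, combined with the Hodge index theorem, says that
\[
2v_0v_2\leq v_1^2\quad\text{for every $\mu_L$-semistable torsion-free sheaf.}
\]
See \cite[Theorem~3.4.1]{HL} in characteristic zero and \cite[Theorem~1.3]{Lan} in positive characteristic.
This is the reason for the restriction on $X$.

\subsection{The hearts and the tilt slope}
Let $\cT_s$ consist of the sheaves with all slopes $>s$, and $\cF_s$ of those with all slopes $\leq s$.
Every sheaf has a unique subsheaf in $\cT_s$ with quotient in $\cF_s$; we call these its \emph{$\cT_s$-part} and its \emph{$\cF_s$-part}.
Tilting at this torsion pair \cite{HRS} gives the bounded t-structure
\begin{align*}
\D_s^{\leq0}&=\{G\mid \cH^j(G)=0\text{ for }j>0,\ \cH^0(G)\in\cT_s\},\\
\D_s^{\geq0}&=\{Q\mid \cH^j(Q)=0\text{ for }j<-1,\ \cH^{-1}(Q)\in\cF_s\},
\end{align*}
where $\cH^j$ denotes cohomology sheaves.
We write $\Coh^s(X)$ for its heart and $\cH^j_s$ for its cohomology functors.
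The object $\cH^j_s(E)$ has the $\cF_s$-part of $\cH^{j-1}(E)$ as cohomology sheaf in degree $-1$, and the $\cT_s$-part of $\cH^j(E)$ in degree $0$.
As $s$ increases, $\D_s^{\leq0}$ shrinks and $\D_s^{\geq0}$ grows.

Every $F\in\Coh^s(X)$ has $d_s(F)\geq0$.
If $d_s(F)=0$, then $\cH^0(F)$ has finite length and $\cH^{-1}(F)$ is zero or semistable of slope $s$, so $\ch_2^s(F)\geq0$ by the Bogomolov inequality.
The \emph{tilt slope} is $\nu_{0,s}=\ch_2^s/d_s$, with value $+\infty$ if $d_s=0$.
Hence a nonzero object has $\nu_{0,s}\geq0$ exactly when it has $\ch_2^s\geq0$.

An object $A\neq0$ of $\Coh^s(X)$ is \emph{$\nu_{0,s}$-semistable} if $\nu_{0,s}(S)\leq\nu_{0,s}(A/S)$ whenever $0\neq S\subsetneq A$.
Since $s$ is rational, HN filtrations for $\nu_{0,s}$ exist.
This standard fact is presupposed by the definition of the Chern degree functions (see \cite[Section~2.2]{LR} and \cite[Proposition~B.2]{BM}).

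\section{Chern degree functions in two variables}\label{sec:two}

We start from the definition given in \cite[Definition~3.1]{LR}.

\begin{defn}
If $F\in\Coh^s(X)$ has HN factors $A_i$ with respect to $\nu_{0,s}$, put
\[
\chd^0_{F,L}(-s)=\sum_{\nu_{0,s}(A_i)\geq0}\ch_2^s(A_i),\qquad
\chd^1_{F,L}(-s)=\chd^0_{F,L}(-s)-\ch_2^s(F).
\]
For $E\in\Db(X)$, put
$\chd^k_{E,L}(-s)=\chd^0_{\cH^k_s(E),L}(-s)+\chd^1_{\cH^{k-1}_s(E),L}(-s)$.
\end{defn}

\begin{lem}\label{max}
If $F\in\Coh^s(X)$, then $\chd^0_{F,L}(-s)=\max_{S\subset F}\ch_2^s(S)$.
\end{lem}

\begin{proof}
The HN filtration of $F$ induces on $S\subset F$ a filtration with factors $S_i\subset A_i$.
If $\ch_2^s(S_i)>0$, then $\ch_2^s(A_i/S_i)\geq0$ by semistability.
So in all cases $\ch_2^s(S_i)\leq\max\{0,\ch_2^s(A_i)\}$, and summing gives $\ch_2^s(S)\leq\chd^0_{F,L}(-s)$.
Equality holds for a step of the HN filtration.
\end{proof}

\subsection{Cuts}
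To compare subobjects in different hearts, we express them as triangles.

\begin{defn}
An \emph{$s$-cut} of $E\in\Db(X)$ is a distinguished triangle $G\to E\to Q$ with $G\in\D_s^{\leq0}$ and $Q\in\D_s^{\geq0}$.
We usually denote it just by $G$.
\end{defn}

\begin{lem}\label{cuts}
The classes $[G]\in K_0(X)$ of the $s$-cuts of $E$ are exactly the classes
\[
[S]+\sum_{j<0}(-1)^j[\cH^j_s(E)],\qquad\text{with $S$ a subobject of $\cH^0_s(E)$}.
\]
\end{lem}

\begin{proof}
The argument works for any bounded t-structure.
Given a cut, the map $\cH^j_s(G)\to\cH^j_s(E)$ is an isomorphism for $j<0$ and a monomorphism for $j=0$, by the long exact sequence.
Conversely, given $S$, define $G$ by the triangle $G\to\tau_{\leq0}E\to\cH^0_s(E)/S$, where $\tau$ denotes truncation in the t-structure at hand.
Then $G\in\D_s^{\leq0}$ and $\cH^0_s(G)=S$.
The cone of $G\to E$ is an extension of $\tau_{>0}E$ by $\cH^0_s(E)/S$, so it lies in $\D_s^{\geq0}$.
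\end{proof}

A cut can be moved from one parameter to any other by discarding the slopes that lie in between.

\begin{lem}\label{move}
Let $G\to E\to Q$ be an $s$-cut and let $t\neq s$.
Let $N$ be the $\cF_t$-part of $\cH^0(G)$ if $t>s$, and the $\cT_t$-part of $\cH^{-1}(Q)$ if $t<s$.
Then all slopes of $N$ lie in $(\min\{s,t\},\max\{s,t\}]$, and $E$ has a $t$-cut $G'$ with $[G']=[G]-[N]$.
\end{lem}

\begin{proof}
The claim on slopes holds because $\cH^0(G)\in\cT_s$ and $\cH^{-1}(Q)\in\cF_s$.

If $t>s$, complete $G\to\cH^0(G)\to N$ to a triangle $G'\to G\to N$.
Then $G'\in\D_t^{\leq0}$.
By the octahedral axiom, the cone $Q'$ of $G'\to E$ sits in a triangle $N\to Q'\to Q$.
Both outer terms lie in $\D_t^{\geq0}$, hence so does $Q'$.

If $t<s$, complete $N[1]\to\cH^{-1}(Q)[1]\to Q$ to a triangle $N[1]\to Q\to Q'$.
Then $Q'\in\D_t^{\geq0}$.
Define $G'$ by the triangle $G'\to E\to Q'$; it sits in a triangle $G\to G'\to N[1]$.
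Both outer terms lie in $\D_t^{\leq0}$, hence so does $G'$.
\end{proof}

\subsection{The symmetry}
The form $\ch_2^{s,t}=v_2-\frac{s+t}{2}v_1+\frac{st}{2}v_0$ is symmetric in $s$ and $t$, and
\begin{equation}\label{eq:taylor}
\ch_2^{s,t}=\ch_2^s-\tfrac{t-s}{2}\,d_s,\qquad
\ch_2^t=\ch_2^s-(t-s)\,d_s+\tfrac{(t-s)^2}{2}\,v_0 .
\end{equation}
If $N$ is a torsion-free sheaf with HN factors $N_i$ of slopes $\mu_i$, the Bogomolov inequality for the $N_i$ gives
\begin{equation}\label{eq:bog}
\ch_2^{s,t}(N)\leq\frac12\sum_i v_0(N_i)(\mu_i-s)(\mu_i-t).
\end{equation}
Indeed, the right side exceeds the left side by $\sum_i\bigl(\frac12v_0(N_i)\mu_i^2-v_2(N_i)\bigr)$, whatever $s$ and $t$ are.

\begin{defn}\label{def:B}
For $E\in\Db(X)$ we set
\[
B_E(s,t):=\max\{\ch_2^{s,t}(G)\mid G\text{ is an $s$-cut of }E\}.
\]
\end{defn}

The existence of the maximum is part of the next proof.

\begin{proof}[Proof of Proposition~\ref{key}]
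We begin with (2).
Let $M_E(s)=\sum_A|d_s(A)|$, where $A$ runs through the $\mu_L$-HN factors of all the cohomology sheaves of $E$.
This function is bounded on bounded sets.
By Lemma~\ref{cuts} and the nonnegativity of $d_s$ on $\Coh^s(X)$, every $s$-cut satisfies
\begin{equation}\label{eq:M}
|d_s(G)|\leq\sum_j d_s(\cH^j_s(E))=M_E(s).
\end{equation}
Moreover $\ch_2^s(G)$ is bounded above, by Lemmas~\ref{max} and~\ref{cuts}.
As $s$ is rational, $d_s$ and $\ch_2^s$ take values in discrete subgroups of $\bR$.
So $d_s$ takes finitely many values on $s$-cuts, and for each value there is a cut with largest $\ch_2^s$.
By \eqref{eq:taylor}, $B_E(s,t)$ is the maximum of the affine functions $t\mapsto\ch_2^{s,t}(G)$ given by these finitely many cuts.
Their slopes have absolute value at most $\frac12M_E(s)$.

For (1), put $F^j=\cH^j_s(E)$.
The same two lemmas give
\[
B_{E[k]}(s,s)=\chd^0_{F^k,L}(-s)+\sum_{j<k}(-1)^{k-j}\ch_2^s(F^j).
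\]
Adding the formulas for $k$ and $k-1$ leaves $\chd^0_{F^k,L}(-s)+\chd^0_{F^{k-1},L}(-s)-\ch_2^s(F^{k-1})$, which is $\chd^k_{E,L}(-s)$.

For (3), let $s\neq t$, choose an $s$-cut $G$ attaining $B_E(s,t)$, and take $G'$ and $N$ from Lemma~\ref{move}.
The slopes of $N$ lie between $s$ and $t$, so $\ch_2^{s,t}(N)\leq0$ by \eqref{eq:bog}.
Therefore
\begin{equation}\label{eq:chain}
B_E(s,t)=\ch_2^{s,t}(G)\leq\ch_2^{t,s}(G')\leq B_E(t,s).
\end{equation}
Exchanging $s$ and $t$ gives equality.
\end{proof}

\section{Local polynomial expressions}\label{sec:local}

Fix $E\in\Db(X)$, a number $b\in\bQ$ and a sign $\pm$, and write $B=B_E$.
A \emph{half-neighborhood} will mean a set $J=\{b\pm u\mid u\in\bQ,\ 0\leq u\leq\epsilon\}$ with $\epsilon>0$.

\subsection{Existence of the polynomials}

\begin{prop}\label{local}
There are a half-neighborhood $J$, a $b$-cut $G_0$ of $E$ and a number $\rho\in\bQ$ such that
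\[
B(s,t)=\ch_2^{s,t}(G_0)+\rho\,(s-b)(t-b)\qquad\text{for all }s,t\in J.
\]
\end{prop}

\begin{proof}
We have seen that $B(b,t)$ is the maximum of finitely many affine functions $\ch_2^{b,t}(G)$.
Hence a single $b$-cut $G_0\to E\to Q_0$ attains it for all $t$ in some half-neighborhood $J$.
On $J\times J$, the function
\[
\Psi(s,t)=B(s,t)-\ch_2^{s,t}(G_0)
\]
is convex in $t$ and vanishes for $s=b$.
Being symmetric, it is also convex in $s$ and vanishes for $t=b$.
Now $g(u)/u$ is non-decreasing in $u>0$ for any convex function $g$ with $g(0)=0$.
Consequently
\[
R(s,t)=\frac{\Psi(s,t)}{(s-b)(t-b)}=\frac{\Psi(s,t)}{|s-b|\,|t-b|}\qquad(s,t\in J\setminus\{b\})
\]
is non-decreasing both in $|s-b|$ and in $|t-b|$.

Put $t_n=b\pm\frac1n$ for $n\gg0$.
The sequence $R(t_n,t_n)=n^2\Psi(t_n,t_n)$ is non-increasing, and it has two further properties.

\emph{It is bounded below.}
Move $G_0$ from $b$ to $t_n$ by Lemma~\ref{move}.
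The discarded sheaf $N$ has all its slopes within $\frac1n$ of $t_n$, and $v_0(N)\leq C:=v_0(\cH^0(G_0))+v_0(\cH^{-1}(Q_0))$.
By \eqref{eq:bog},
\[
\Psi(t_n,t_n)\geq-\ch_2^{t_n}(N)\geq-\frac{C}{2n^2}.
\]

\emph{It lies in $\frac{1}{2q^2}\bZ$, where $q$ is the denominator of $b$.}
Indeed, $\Psi(t_n,t_n)$ is the value of $\ch_2^{t_n}$ on a class in $K_0(X)$, and $t_n\in\frac1{qn}\bZ$.
So $\Psi(t_n,t_n)\in\frac{1}{2q^2n^2}\bZ$.

It follows that $R(t_n,t_n)$ equals a constant $\rho$ for all $n$ from some $n_0$ on.
Shrink $J$ so that it ends at $t_{n_0}$.
For $s,t\in J\setminus\{b\}$ and $n\gg0$, monotonicity gives
\[
\rho=R(t_n,t_n)\leq R(s,t)\leq R(t_{n_0},t_{n_0})=\rho .
\]
Thus $\Psi(s,t)=\rho(s-b)(t-b)$, and this also holds when $s=b$ or $t=b$.
\end{proof}

In view of Proposition~\ref{key}.(1), setting $s=t$ already shows that $\chd^k_{E,L}$ is polynomial on each side of $-b$, the point $-b$ included.
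It remains to identify the polynomials.

\subsection{The explicit form of the polynomials}
Write $\Coh^{b+}(X)=\Coh^b(X)$.
Let $\Coh^{b-}(X)$ be the tilt of $\Coh(X)$ at the torsion pair formed by the sheaves with all slopes $\geq b$ and the sheaves with all slopes $<b$.
The function $d_b$ is nonnegative on both hearts.
We define \emph{$b\pm$-cuts} by means of the corresponding t-structures, and Lemma~\ref{cuts} applies to them.
Since a sheaf has finitely many slopes, any given $b\pm$-cut is a $t$-cut for all $t\in J\setminus\{b\}$ close enough to $b$.

\begin{prop}\label{explicit}
Let $F^j$ be the cohomology objects of $E$ with respect to $\Coh^{b\pm}(X)$.
Then $\ch_2^b$ attains a maximum on the subobjects of $F^0$.
Among the subobjects attaining it, there is a smallest one if the sign is $+$, and a largest one if the sign is $-$.
Denoting it by $S$, and taking $J$ as in Proposition~\ref{local}, we have
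\[
B(t,t)=\ch_2^t(S)+\sum_{j<0}(-1)^j\ch_2^t(F^j)\qquad\text{for all }t\in J.
\]
\end{prop}

\begin{proof}
Let $p(t)=\ch_2^t(G_0)+\rho(t-b)^2$ be the polynomial which gives $B(t,t)$ on $J$.
We first show that $p(t)$ is the value of $\ch_2^t$ on some $b\pm$-cut.

Fix an interior point $s$ of $J$.
If $u\in J$ and a $u$-cut $H$ attains $B(u,s)$, then it attains $B(u,t)$ for all $t\in J$.
This is because $B(u,t)-\ch_2^{u,t}(H)$ is a nonnegative affine function of $t\in J$ vanishing at $s$.
In particular, an $s$-cut $G$ with $\ch_2^s(G)=p(s)$ also attains $B(s,b)$.
Move it to a $b$-cut $G'$ by Lemma~\ref{move}, discarding a sheaf $N$.
By symmetry, both inequalities in \eqref{eq:chain} are equalities for $t=b$.

The first equality says that $\ch_2^{s,b}(N)=0$.
By \eqref{eq:bog}, all slopes of $N$ then equal $m=\max\{s,b\}$, and $\ch_2^t(N)=\frac12v_0(N)(t-m)^2$.
The second says that $G'$ attains $B(b,s)$, so $\ch_2^{b,t}(G')=\ch_2^{b,t}(G_0)$ for all $t\in J$.
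By \eqref{eq:taylor}, $\ch_2^t(G')-p(t)$ is then a constant multiple of $(t-b)^2$.
\begin{itemize}
\item If the sign is $+$, then $m=s$, so $\ch_2^s(G')=\ch_2^s(G)=p(s)$.
Hence $\ch_2^t(G')=p(t)$ for all $t$, and $G'$ is the required cut.
\item If the sign is $-$, then $m=b$, so $\ch_2^t(G)-p(t)$ is also a constant multiple of $(t-b)^2$.
It vanishes at $s$, hence identically.
Here $N$ is the $\cF_b$-part of $\cH^0(G)$, so all slopes of $\cH^0(G)$ are $\geq b$.
Thus the $s$-cut $G$ is a $b-$-cut, as required.
\end{itemize}

By Lemma~\ref{cuts}, the formula in the statement therefore holds for some $S\subset F^0$.
Any other subobject $S'$ also gives a $t$-cut for $t\in J\setminus\{b\}$ close to $b$, so $\ch_2^t(S')\leq\ch_2^t(S)$ for such $t$.
By \eqref{eq:taylor}, this means that $S$ maximizes the triple $(\ch_2^b,\mp d_b,v_0)$ in the lexicographic order.

Finally, suppose that $S'$ also maximizes $\ch_2^b$.
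Then so do $S\cap S'$ and $S+S'$, since their classes add up to $[S]+[S']$.
Put $W=S/(S\cap S')$ if the sign is $+$, and $W=(S+S')/S$ if it is $-$.
We have $\ch_2^b(W)=0$ and $d_b(W)\geq0$, so the lexicographic maximality of $S$ forces $d_b(W)=0$ and $\pm v_0(W)\geq0$.
In $\Coh^{b+}(X)$ the vanishing of $d_b(W)$ makes $\cH^0(W)$ a torsion sheaf, and in $\Coh^{b-}(X)$ it makes $\cH^{-1}(W)$ zero.
In both cases, $\pm v_0(W)\geq0$ now shows that $W$ is a torsion sheaf.
As $d_b(W)=\ch_2^b(W)=0$, we get $W=0$.
That is, $S\subset S'$ for the sign $+$, and $S'\subset S$ for the sign $-$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}.(1)]
Put $b=-x_0$, and let $F^j$ be the cohomology objects of $E$ with respect to $\Coh^{b\pm}(X)$.
Let $S^j\subset F^j$ be the smallest (sign $+$) or the largest (sign $-$) subobject maximizing $\ch_2^b$.
Apply Proposition~\ref{explicit} to $E[k]$ and $E[k-1]$, and add the results.
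By Proposition~\ref{key}.(1), the polynomial
\begin{equation}\label{eq:explicit}
P^{\mp}(x)=\ch_2^{-x}(S^k)-\ch_2^{-x}(F^{k-1}/S^{k-1})
\end{equation}
equals $\chd^k_{E,L}(x)$ for all $-x$ in a half-neighborhood of $b$.
The sign $+$ gives the left side of $x_0$, and the sign $-$ gives the right side.
\end{proof}

\section{Continuity and semiconvexity of the functions}\label{sec:cont}

\subsection{Extension to the real line}

\begin{proof}[Proof of Theorem~\ref{main}.(2)]
By symmetry and the bound on slopes coming from \eqref{eq:M},
\begin{align*}
|B_E(s,s)-B_E(t,t)|
&\leq|B_E(s,s)-B_E(s,t)|+|B_E(t,s)-B_E(t,t)|\\
&\leq\tfrac12\bigl(M_E(s)+M_E(t)\bigr)\,|s-t| .
\end{align*}
Apply this to $E[k]$ and $E[k-1]$.
By Proposition~\ref{key}.(1), $\chd^k_{E,L}$ is Lipschitz on every bounded subset of $\bQ$.
So it extends to a locally Lipschitz function on $\bR$.
\end{proof}

\subsection{Semiconvexity}
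We close with a by-product, which is not needed for Theorem~\ref{main}.
The statement is due to Huang, Jiang, Lahoz and Yang \cite[Section~3]{HJLY}, who prove it for $\alpha>0$ by deforming Bridgeland stability conditions and then let $\alpha\to0$.

\begin{cor}\label{semiconvex}
The function $\chd^k_{E,L}(x)+\frac12v_0(\cH^{k-1}(E))\,x^2$ is convex on $\bR$.
\end{cor}

\begin{proof}
Let $G$ be an $s$-cut attaining $B_E(s,s)$.
For $t\neq s$, take $G'$ and $N$ from Lemma~\ref{move}.
We have $\ch_2^{s,t}(N)\leq0$ and $(t-s)d_s(N)\geq0$, so $\ch_2^s(N)-(t-s)d_s(N)\leq0$.
Also $\cH^j(G')\cong\cH^j(E)$ for $j<-1$ and $\cH^{-1}(G')\subset\cH^{-1}(E)$, so
$v_0(G')\geq r_E:=\sum_{j<0}(-1)^jv_0(\cH^j(E))$.
By \eqref{eq:taylor},
\[
B_E(t,t)\geq\ch_2^t(G')\geq B_E(s,s)-(t-s)\,d_s(G)+\tfrac12r_E\,(t-s)^2 .
\]
Thus $B_E(t,t)-\frac12r_Et^2$ has a supporting line at every rational number, and its continuous extension is convex.
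Since $r_{E[k]}+r_{E[k-1]}=-v_0(\cH^{k-1}(E))$, Proposition~\ref{key}.(1) gives the result.
\end{proof}

By \eqref{eq:explicit}, the polynomials $P^\pm$ have degree at most $2$ and coefficients in $\frac12\bZ$.
This and semiconvexity are the two properties from which \cite[Theorem~4.1]{HJLY} rules out the accumulation of critical points.

\begin{thebibliography}{HJLY}

\bibitem[BM]{BM}
A.~Bayer and E.~Macr\`i, \emph{The space of stability conditions on the local projective plane}, Duke Math. J. \textbf{160} (2011), 263--322.

\bibitem[BPS]{BPS}
M.~\'A.~Barja, R.~Pardini and L.~Stoppino, \emph{Linear systems on irregular varieties}, J. Inst. Math. Jussieu \textbf{19} (2020), 2087--2125.

\bibitem[HJLY]{HJLY}
S.~Huang, Z.~Jiang, M.~Lahoz and X.~Yang, \emph{Piecewise polynomiality of Chern degree and cohomological rank functions}, arXiv:2612.44527.

\bibitem[HL]{HL}
D.~Huybrechts and M.~Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge University Press, 2010.

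\bibitem[HRS]{HRS}
D.~Happel, I.~Reiten and S.~O.~Smal\o, \emph{Tilting in abelian categories and quasitilted algebras}, Mem. Amer. Math. Soc. \textbf{120} (1996), no.~575.

\bibitem[JP]{JP}
Z.~Jiang and G.~Pareschi, \emph{Cohomological rank functions on abelian varieties}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{53} (2020), 815--846.

\bibitem[KT]{KT}
K.~S.~Kedlaya and P.~Tynan, \emph{Detecting integral polyhedral functions}, Confluentes Math. \textbf{1} (2009), 87--109; arXiv:0811.3241.

\bibitem[Lah]{Lah}
M.~Lahoz, \emph{Cohomological rank functions on abelian surfaces are piecewise polynomial}, arXiv:2612.06615.

\bibitem[Lan]{Lan}
A.~Langer, \emph{The Bogomolov--Miyaoka--Yau inequality for logarithmic surfaces in positive characteristic}, Duke Math. J. \textbf{165} (2016), 2737--2769.

\bibitem[Li]{Li}
C.~Li, \emph{A real reduction of the manifold of Bridgeland stability conditions}, arXiv:2506.21995.

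\bibitem[LR]{LR}
M.~Lahoz and A.~Rojas, \emph{Chern degree functions}, Commun. Contemp. Math. \textbf{25} (2023), 2250007; arXiv:2105.03263.

\bibitem[Mac]{Mac}
A.~Maciocia, \emph{Computing the walls associated to Bridgeland stability conditions on projective surfaces}, Asian J. Math. \textbf{18} (2014), 263--279.

\bibitem[Pol]{Pol}
A.~Polishchuk, \emph{Boundary t-structures on derived categories of abelian surfaces.~I}, arXiv:2612.02775.

\end{thebibliography}

\end{document}
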